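\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{LI}{Hypothesis LI}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathcal I}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Counting prime points in ovals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Huang and Rudnick on lattice points with prime coordinates in a dilated oval: the asymptotic formula, the bound $O(R^{3/2})$ for the remainder under the Riemann Hypothesis, and the limiting distribution of the remainder when the ordinates of the zeros are linearly independent. The count is treated as a bilinear form in Chebyshev's function. The argument needs neither asymptotics for oscillatory integrals nor the equidistribution of the zeros modulo one. A brief supplement lowers the error in the underlying explicit formula from $R^{4/3+o(1)}$ to $O(R\log^5R)$.
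\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the results of Huang and Rudnick \cite{HR} on prime points in a large convex domain. We begin with the case of a triangle, which has a longer history.

\subsection{Prime points in a triangle}
Let $\Lambda$ be the von Mangoldt function. Under the Riemann Hypothesis (RH) we write the nontrivial zeros of $\zeta(s)$, repeated according to multiplicity, as $\rho=\frac12+i\gamma$.\footnote{Banks \cite{Banks} describes a recently released proof of RH, formalized in Lean. We do not rely on it, and state RH as a hypothesis wherever it is used.} Fujii \cite{Fujii} showed that RH implies
\[
\sum_{m+n\le R}\Lambda(m)\Lambda(n)=\frac{R^2}2-2\sum_\rho\frac{R^{1+\rho}}{\rho(1+\rho)}+O\big((R\log R)^{4/3}\big).
\]
The error was reduced to $O(R\log^5R)$ by Bhowmik and Schlage-Puchta \cite{BSP}, who also proved that it is not $o(R\log\log R)$, and then to $O(R\log^3R)$ by Languasco and Zaccagnini \cite{LZ}; see also \cite{GY}. These improvements use the circle method, and so exploit the linearity of the condition $m+n\le R$.

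\subsection{Prime points in an oval}
A \emph{symmetric oval} is a compact convex domain $\Omega\subset\R^2$, invariant under reflection in each axis, whose boundary is smooth and has positive curvature everywhere. Let $\pi_\Omega(R)$ count the points $(m,n)\in R\Omega\cap\Z^2$ with $|m|$ and $|n|$ prime, and put
\[
\psi_\Omega(R)=\sum_{(m,n)\in R\Omega\cap\Z^2}\Lambda(|m|)\Lambda(|n|),
\]
where $\Lambda(0)=0$. With $\Omega_+=\Omega\cap(0,\infty)^2$, the zeros will be weighted by
\[
\I(s)=\iint_{\Omega_+}(x^{s-1}+y^{s-1})\dd x\dd y,\qquad \Re s>0.
\]

\begin{theorem}[Huang--Rudnick]\label{thm:count}
For a symmetric oval $\Omega$, as $R\to\infty$,
\begin{equation}\label{eq:main}
\pi_\Omega(R)\sim\area(\Omega)\frac{R^2}{\log^2R},\qquad \psi_\Omega(R)\sim\area(\Omega)R^2.
\end{equation}
If RH holds, then $\psi_\Omega(R)=\area(\Omega)R^2+O(R^{3/2})$. More precisely, $\sum_\rho|\I(\rho)|$ converges and
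\begin{equation}\label{eq:formula}
\psi_\Omega(R)=\area(\Omega)R^2-4\sum_\rho\I(\rho)R^{1+\rho}+O(R^{4/3}\log^3R).
\end{equation}
\end{theorem}

In \cite{HR} the last logarithm carries the exponent $7/2$. The second result describes the values taken by
\[
H_\Omega(R)=R^{-3/2}\big(\psi_\Omega(R)-\area(\Omega)R^2\big).
\]
Let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the zeros, and set
\[
\mathcal B_\Omega(t)=8\,|\I(\tfrac12+it)|,\qquad A_n=\mathcal B_\Omega(\gamma_n),\qquad A=\sum_{n\ge1}A_n.
\]

\begin{LI}
The numbers $\gamma_1,\gamma_2,\dots$ satisfy no nontrivial linear relation with rational coefficients.
\end{LI}

\begin{theorem}[Huang--Rudnick]\label{thm:dist}
Let $\Omega$ be a symmetric oval and assume RH. Then $\mathcal B_\Omega(t)\ll t^{-3/2}$ as $t\to\infty$, and infinitely many $A_n$ are nonzero. There is a probability measure $\mu_\Omega$ on $[-A,A]$ such that
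\begin{equation}\label{eq:limit}
\lim_{Y\to\infty}\frac1{\log Y}\int_1^YG\big(H_\Omega(R)\big)\frac{\mathrm dR}R=\int G\dd\mu_\Omega
\end{equation}
for every continuous function $G$ on $\R$.

If LI also holds, then $\mu_\Omega$ is the law of $\sum_nA_n\cos x_n$, with the $x_n$ independent and uniform on $[0,\pi]$. It has a smooth even density $p_\Omega$ on $\R$, and for $|u|\le A$,
\begin{equation}\label{eq:density}
p_\Omega(u)=\frac1{2A}+\frac1A\sum_{k\ge1}\cos\Big(\frac{\pi ku}A\Big)\prod_{n\ge1}J_0\Big(\frac{\pi kA_n}A\Big).
\end{equation}
\end{theorem}

\subsection{Comparison with the original proof}
The only earlier proof we know is that of \cite{HR}. Most of it is taken up by three steps, and we replace each of them.

First, the decay of $\I(\rho)$ is obtained there from an asymptotic formula, by expanding the boundary and two of its derivatives at the vertices and comparing with a Beta integral. We observe that the function defining the boundary is strongly log-concave, so that the second derivative test gives the decay at once (Lemma~\ref{lem:osc}).

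Second, \eqref{eq:formula} is obtained there by inserting the explicit formula in both variables, at two different heights, and estimating a double sum of oscillatory integrals. We bound the interaction of the two variables by a supremum times a total variation, and truncate in one variable only (Proposition~\ref{prop:quad}). The same inequality gives both parts of \eqref{eq:main}.

Third, the nonvanishing of infinitely many $\I(\rho)$, which makes $p_\Omega$ smooth, is deduced there from the asymptotic formula and Hlawka's theorem on the equidistribution of the zeros. We use neither. A single prime entering the domain creates a square-root singularity, and finitely many zeros cannot account for it (Corollary~\ref{cor:nonzero}). This adapts the classical remark that the jumps of Chebyshev's function force $\zeta$ to have infinitely many nontrivial zeros. The lemma in \cite{HR} gives nonvanishing for a positive proportion of the zeros, which the theorems do not require.

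Several ingredients are borrowed. The splitting into linear and quadratic terms is customary for the triangle \cite{BSP,GY}. The identity \eqref{eq:I} and the mean square in \eqref{eq:var} occur in \cite{HR}, and mean squares of this kind go back to Cram\'er \cite{Cramer}. The passage to the distribution in \S\ref{sec:dist} is the standard one \cite{Wintner,RS}.

Both theorems are proved in full in \S\S\ref{sec:ovals}--\ref{sec:dist}. In \S\ref{sec:extra}, which is not needed for them, we improve the error in \eqref{eq:formula} to $O(R\log^5R)$ and treat the superellipse. Throughout, $R$ is large and implied constants may depend on $\Omega$.

\section{The boundary of the oval}\label{sec:ovals}

\subsection{Two inequalities}
In the first quadrant, $\partial\Omega$ is the graph of a decreasing bijection $f\colon[0,a]\to[0,b]$, smooth on $[0,a)$, with $f'(0)=0$. Let $g=f^{-1}$. By interchanging the axes, everything we prove for $f$ holds for $g$. If $\kappa_0>0$ is the minimum of the curvature $\kappa$, then
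\begin{equation}\label{eq:geom}
f''(x)\le-\kappa_0,\qquad f(x)\gg\sqrt{a-x}\qquad(0\le x<a).
\end{equation}
The first inequality follows from $f''=-\kappa\,(1+f'^2)^{3/2}$. The second says that $g(0)-g(y)\ll y^2$, which holds because $g'(0)=0$.

\subsection{The oscillatory integral}
Integrating $y^{s-1}$ first in $y$, and $x^{s-1}$ first in $x$, gives
\begin{equation}\label{eq:I}
\I(s)=\frac1s\int_0^af(x)^s\dd x+\frac1s\int_0^bg(y)^s\dd y.
\end{equation}
The opposite order shows that $\I$ is the sum of the Mellin transforms of $f$ and $g$, denoted $\I_1+\I_2$ in \cite{HR}.

We use the second derivative test \cite[Lemma 4.4]{Titchmarsh}: if $\phi$ is real and $C^2$ on an interval $J$, with $|\phi''|\ge\lambda>0$, then $|\int_Je^{i\phi}|\le8\lambda^{-1/2}$.

\begin{lemma}\label{lem:osc}
Uniformly for $0\le\xi<a$ and real $t\ne0$,
\[
\int_\xi^af(x)^{1/2+it}\dd x\ll f(\xi)^{3/2}|t|^{-1/2}.
\]
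In particular, $\I(\frac12+it)\ll|t|^{-3/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:geom}, $f'^2-ff''$ is at least $\kappa_0f(a/2)$ on $[0,a/2]$, and at least $f'(a/2)^2>0$ on $[a/2,a)$. Hence on $[\xi,a)$,
\[
-(\log f)''=\frac{f'^2-ff''}{f^2}\gg\frac1{f(\xi)^2}.
\]
The test gives $\int_\xi^\eta f^{it}\dd x\ll f(\xi)|t|^{-1/2}$ for all $\eta\in(\xi,a)$. Now integrate by parts against $f^{1/2}$, which decreases from $f(\xi)^{1/2}$ to $0$. For the last assertion take $\xi=0$ and use \eqref{eq:I}.
\end{proof}

\section{Counting the prime points}\label{sec:count}

Put $X=R\max(a,b)$. Let $U,V$ be right-continuous functions of bounded variation on $[0,X]$ which vanish at $0$. Write $\|U\|$ for the supremum norm and $\Var U$ for the total variation on that interval, and define
\[
\pair UV=\iint_{R\Omega_+}\mathrm dU(x)\dd V(y).
\]
By Fubini's theorem,
\[
\pair UV=\int_0^{aR}V\big(Rf(x/R)\big)\dd U(x)=\int_0^{bR}U\big(Rg(y/R)\big)\dd V(y),
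\]
and therefore
\begin{equation}\label{eq:pair}
|\pair UV|\le\|V\|\Var U,\qquad|\pair UV|\le\|U\|\Var V.
\end{equation}
Let $\psi(x)=\sum_{n\le x}\Lambda(n)$, let $\pi(x)$ count the primes up to $x$, and let $\id(x)=x$. The symmetry of $\Omega$ gives
\[
\psi_\Omega(R)=4\pair\psi\psi,\qquad\pi_\Omega(R)=4\pair\pi\pi,\qquad\area(\Omega)R^2=4\pair\id\id.
\]

\subsection{The leading term}
\begin{proof}[Proof of \eqref{eq:main}]
Let $U(x)$ be either $\psi(x)$ or $\pi(x)\log R$. The Prime Number Theorem gives $U(x)\sim x$ uniformly on $[\varepsilon R,X]$ for each fixed $\varepsilon>0$. As $U$ is nondecreasing, $\|U-\id\|=o(R)$ and $\Var U\ll R$. So by \eqref{eq:pair},
\[
\pair UU-\pair\id\id=\pair{U-\id}U+\pair\id{U-\id}=o(R^2).\qedhere
\]
\end{proof}

\subsection{The remainder under RH}
From now on we assume RH. We need two textbook facts \cite[\S\S15, 17]{Davenport}. The first is that $O(\log(|t|+2))$ ordinates lie in $[t,t+1]$. It implies that $\sum_\rho|\gamma|^{-c}$ converges for $c>1$, and that
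\begin{equation}\label{eq:zeros}
\sum_{|\gamma|\le T}1\ll T\log T,\qquad\sum_{|\gamma|\le T}\frac1{1+|\gamma-t|}\ll\log^2T
\end{equation}
for $T\ge2$ and $|t|\le T$. The second is the explicit formula: for $u,T\ge2$,
\begin{equation}\label{eq:EF}
\begin{split}
\psi(u)={}&u-\sum_{|\gamma|\le T}\frac{u^\rho}\rho-\log2\pi-\tfrac12\log(1-u^{-2})\\
&+O\Big(\frac{u\log^2(uT)}T+\frac{\log u}{1+T\,d(u)/u}\Big),
\end{split}
\end{equation}
where $d(u)\ge0$ is the distance from $u$ to the set of prime powers.

Put $E=\psi-\id$ and $L(R)=\big(\pair\id\psi+\pair\psi\id\big)/R$. Expanding $\pair EE$, we find
\begin{equation}\label{eq:split}
\psi_\Omega(R)=4RL(R)-\area(\Omega)R^2+4\pair EE.
\end{equation}
The two orders of integration give two expressions for $L$:
\begin{align}
L(R)&=\int_0^a\psi\big(Rf(x)\big)\dd x+\int_0^b\psi\big(Rg(y)\big)\dd y\label{eq:Lint}\\
&=\sum_{n\le bR}\Lambda(n)g(n/R)+\sum_{n\le aR}\Lambda(n)f(n/R).\label{eq:Lsum}
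\end{align}

\begin{proposition}\label{prop:quad}
We have $\pair EE\ll R^{4/3}\log^3R$.
\end{proposition}

\begin{proof}
Let $2\le T\le R$ and $S(x)=-\sum_{|\gamma|\le T}x^\rho/\rho$. By \eqref{eq:zeros}, $S(x)\ll x^{1/2}\log^2R$. Using this for $x<2$, and \eqref{eq:EF} for $x\ge2$, we get
\begin{equation}\label{eq:sup}
\|E-S\|\ll\frac RT\log^2R.
\end{equation}
The case $T=R$ gives the familiar bound $\|E\|\ll R^{1/2}\log^2R$. By Cauchy--Schwarz and \eqref{eq:zeros},
\begin{equation}\label{eq:var}
\begin{split}
(\Var S)^2&=\Big(\int_0^X\Big|\sum_{|\gamma|\le T}x^{i\gamma}\Big|\frac{\mathrm dx}{\sqrt x}\Big)^2
\le2\sqrt X\int_0^X\Big|\sum_{|\gamma|\le T}x^{i\gamma}\Big|^2\frac{\mathrm dx}{\sqrt x}\\
&=2X\sum_{|\gamma|,|\gamma'|\le T}\frac{X^{i(\gamma-\gamma')}}{\frac12+i(\gamma-\gamma')}\ll RT\log^3R.
\end{split}
\end{equation}
Write $\pair EE=\pair E{E-S}+\pair ES$ and apply one half of \eqref{eq:pair} to each term. Since $\Var E\le\psi(X)+X\ll R$,
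\[
|\pair EE|\le\|E-S\|\Var E+\|E\|\Var S\ll\frac{R^2}T\log^2R+RT^{1/2}\log^{7/2}R.
\]
Take $T=R^{2/3}/\log R$.
\end{proof}

\begin{proposition}\label{prop:lin}
We have
\[
L(R)=\tfrac12\area(\Omega)R-\sum_\rho\I(\rho)R^\rho-(a+b)\log2\pi+O(1/R).
\]
\end{proposition}

\begin{proof}
Define $\xi$ by $f(\xi)=2/R$, so that $\psi(Rf(x))=0$ for $x>\xi$. Put $u=Rf(x)$ in \eqref{eq:EF}, integrate over $[0,\xi]$, and let $T\to\infty$ with $R$ fixed. The error term is uniformly bounded and tends to $0$ for all but finitely many $x$. Hence
\[
\int_0^a\psi(Rf)\dd x=\int_0^\xi(Rf-\log2\pi)\dd x-\sum_\rho\frac{R^\rho}\rho\int_0^\xi f^\rho\dd x+O\Big(\int_0^\xi\frac{\mathrm dx}{Rf}\Big).
\]
By \eqref{eq:geom}, the last term is $O(1/R)$, and $a-\xi\ll R^{-2}$. Now replace $\xi$ by $a$. This changes the first integral on the right by $O(R^{-2})$. By Lemma~\ref{lem:osc}, it changes the sum by
\[
\ll R^{1/2}f(\xi)^{3/2}\sum_\rho|\gamma|^{-3/2}\ll1/R.
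\]
Add the corresponding formula for $g$, and use \eqref{eq:Lint} and \eqref{eq:I}.
\end{proof}

Substituting the two propositions in \eqref{eq:split} gives \eqref{eq:formula}. Since $\sum_\rho|\I(\rho)|$ converges by Lemma~\ref{lem:osc}, Theorem~\ref{thm:count} is proved.

The error in Proposition~\ref{prop:lin} is small enough to detect a single prime.

\begin{corollary}\label{cor:nonzero}
There are infinitely many $\rho$ with $\I(\rho)\ne0$.
\end{corollary}

\begin{proof}
Otherwise the main terms in Proposition~\ref{prop:lin} have bounded derivative for $R\ge1$, so that $L(R')-L(R)\ll1/R$ for $R'=R+1/R$. Take $R=p/a$ with $p$ prime. Every term of \eqref{eq:Lsum} is nonnegative and nondecreasing in $R$, and $f(p/R)=0$. Since $a-p/R'=a/(R^2+1)$, \eqref{eq:geom} gives
\[
L(R')-L(R)\ge f(p/R')\log p\gg\frac{\log p}R.
\]
This is a contradiction for large $p$.
\end{proof}

\section{The value distribution}\label{sec:dist}

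\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Note that $\I(\bar s)=\overline{\I(s)}$. The assertions about $\mathcal B_\Omega$ and $A_n$ thus follow from Lemma~\ref{lem:osc} and Corollary~\ref{cor:nonzero}. Pairing conjugate zeros in \eqref{eq:formula}, we obtain phases $\varphi_n$ such that, as $t\to\infty$,
\[
H_\Omega(e^t)=F(\gamma_1t,\gamma_2t,\dots)+o(1),\qquad F(x)=\sum_{n\ge1}A_n\cos(x_n+\varphi_n).
\]
The function $F$ is continuous on the compact group $(\R/2\pi\Z)^{\mathbb N}$, and $|F|\le A$.

Along the line $x=(\gamma_nt)_n$, $t\ge0$, a character $\exp(i\sum k_nx_n)$ has mean value $1$ if $\sum k_n\gamma_n=0$, and $0$ otherwise. By the Stone--Weierstrass and Riesz theorems, every continuous function therefore has a mean value, given by a probability measure $m$, and under LI this is Haar measure. Apply this to $G\circ F$. The term $o(1)$ does not affect the mean, since $G$ is uniformly continuous on bounded sets. So \eqref{eq:limit} holds with $\mu_\Omega$ the image of $m$ under $F$.

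Under LI the angles $x_n+\varphi_n$ are independent and uniform on the circle, and their cosines have the same law as for angles uniform on $[0,\pi]$. This identifies $\mu_\Omega$, and gives
\[
\int e^{isu}\dd\mu_\Omega(u)=\prod_{n\ge1}J_0(A_ns),\qquad J_0(s)=\frac1{2\pi}\int_0^{2\pi}e^{is\cos x}\dd x.
\]
The Bessel function $J_0$ is even, is bounded by $1$, and is $O(|s|^{-1/2})$. As infinitely many $A_n$ are nonzero, the product decays faster than any power of $|s|$. Fourier inversion yields a smooth even density $p_\Omega$, which vanishes outside $[-A,A]$. Its periodization modulo $2A$ is smooth, with Fourier coefficients $(2A)^{-1}\prod_nJ_0(\pi kA_n/A)$, and \eqref{eq:density} follows.
\end{proof}

\section{A smaller error term, and the superellipse}\label{sec:extra}

\subsection{The error term}
One more inequality for $\pair UV$ extends the bound of \cite{BSP} from the triangle to ovals.

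\begin{lemma}\label{lem:green}
Let $U,V$ be as in \S\ref{sec:count}, and suppose that they are real and $C^1$ on $(0,X]$. Then
\[
|\pair UV|\le\frac32\int_0^X\big(|UU'|+|VV'|\big)\dd x.
\]
\end{lemma}

\begin{proof}
We have $\pair UV=\int v\dd u$ along the curve $u=U(x)$, $v=V(Rf(x/R))$, $0\le x\le aR$. The function $\Phi(u,v)=uv^3/(u^2+v^2)$, with $\Phi(0,0)=0$, is $C^1$ on $\R^2$ and vanishes at both ends of this curve. Hence
\[
\pair UV=\int(v-\Phi_u)\dd u-\int\Phi_v\dd v.
\]
Direct calculation gives
\[
|v-\Phi_u|=\frac{u^2|v|(u^2+3v^2)}{(u^2+v^2)^2}\le\frac32|u|,\qquad
|\Phi_v|=\frac{|u|v^2(3u^2+v^2)}{(u^2+v^2)^2}\le\frac32|v|.
\]
The monotone substitution $y=Rf(x/R)$ in the second integral completes the proof.
\end{proof}

\begin{proposition}
Under RH, the error in \eqref{eq:formula} is $O(R\log^5R)$.
\end{proposition}

\begin{proof}
By \eqref{eq:split} and Proposition~\ref{prop:lin} it suffices to bound $\pair EE$. Take $T=R$ in the definition of $S$. By \eqref{eq:pair}, \eqref{eq:sup} and \eqref{eq:var},
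\[
\pair EE-\pair SS=\pair E{E-S}+\pair{E-S}S\ll R\log^{7/2}R.
\]
Split $S$ into $O(\log R)$ real functions $S_j$, where $S_j$ collects the terms with $2^j\le|\gamma|<2^{j+1}$. With sums over these terms,
\[
|S_j(x)S_j'(x)|=\Big|\sum x^{i\gamma}/\rho\Big|\,\Big|\sum x^{i\gamma}\Big|.
\]
Expanding as in \eqref{eq:var}, the squares of the two factors have integrals over $[0,X]$ that are $O(2^{-j}R\log^3R)$ and $O(2^jR\log^3R)$ respectively. By Cauchy--Schwarz, $\int_0^X|S_jS_j'|\dd x\ll R\log^3R$. Lemma~\ref{lem:green} now gives $\pair{S_j}{S_k}\ll R\log^3R$ for each of the $O(\log^2R)$ pairs $(j,k)$.
\end{proof}

\subsection{The superellipse}
Huang and Rudnick also consider the domain $x^{2k}+y^{2k}\le1$, for an integer $k\ge2$, whose curvature vanishes on the axes. Here $f(x)=g(x)=(1-x^{2k})^{1/(2k)}\ge\sqrt{1-x}$, so the second inequality in \eqref{eq:geom} holds. The proof of Lemma~\ref{lem:osc} still works for $\xi\ge\frac12$. For $\xi=0$ and $|t|>1$, bound the integral over $[0,|t|^{-1/(2k)}]$ trivially, and apply the second derivative test to the rest, using $-(\log f)''\ge x^{2k-2}$. This gives
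\[
\I(\tfrac12+it)\ll|t|^{-1-1/(2k)},
\]
which is summable over the zeros. Curvature was used nowhere else. So Theorems~\ref{thm:count} and~\ref{thm:dist} hold for this domain, with $\mathcal B_\Omega(t)\ll t^{-1-1/(2k)}$, as does the improved error term.

\end{document}
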